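\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\p{\partial}
\def\CFL{\mathcal{CFL}}
\def\HFL{\widehat{\mathit{HFL}}}
\def\X{\mathcal X}
\def\gr{\mathrm{gr}}
\def\cl{\mathrm{cl}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\omu{\overline\mu}

\begin{document}

\title{On Milnor invariants and the link Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two-component alternating links whose full link Floer complexes are isomorphic, with all their gradings, but whose first non-vanishing Milnor invariants have different lengths.
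This answers in the negative a question of Ozsv\'ath, Stipsicz and Szab\'o.
Passing to satellites, we prove that for every $n\ge 9$ the link Floer complex does not determine whether an $n$--component link is link-homotopically trivial.
The examples are Conway mutants, built from alternating string links with prescribed Milnor invariants.
\end{abstract}

\maketitle

\section{Introduction}

In the fifties, J.~Milnor extracted from the nilpotent quotients of a link group a family of higher order linking numbers $\omu(I)$, indexed by sequences $I$ of components \cite{Milnor,Milnor2}.
These are among the most basic concordance invariants of links.
Those for which $I$ has no repetition are also invariant under \emph{link-homotopy}, where each component may cross itself, and they all vanish exactly when the link is link-homotopic to the unlink.

Part of this information is carried by the Alexander polynomial. For instance, when linking numbers vanish, it gives the Sato--Levine invariant $\omu(1122)$ and the square of the triple linking number $\omu(123)$; see \cite{Cochran85,Levine}.
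The Alexander polynomial is in turn categorified by the link Floer homology of P.~Ozsv\'ath and Z.~Szab\'o \cite{OS}.
The strongest form of this invariant is the \emph{link Floer complex} $\CFL(L)$, a multigraded chain complex over a polynomial ring with two variables for each component.
\medskip

Ozsv\'ath, A.~Stipsicz and Szab\'o asked whether Milnor invariants can be recovered from link Floer homology \cite[Problem~17.2.7]{OSS}.
Since $\CFL(L)$ does not change when the orientations of all components are reversed, the question has to be understood up to sign.
The main progress is due to E.~Gorsky, T.~Lidman, B.~Liu and A.~Moore, who gave a formula for the triple linking number in terms of the link Floer complex, and related its non-vanishing to the $d$--invariants of surgeries \cite{GLLM}.
To our knowledge, the question has remained open for higher order invariants.
\medskip

We show that the answer is negative. The link Floer complex determines neither the absolute values of the first non-vanishing Milnor invariants, nor their length.
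{
\renewcommand{\thetheo}{\ref{thm:A}}
\begin{theo}
Let $k\ge 9$ be odd, and let $N\ge k$ and $m\ge1$. There are two-component alternating links $L_0,\dots,L_m$, with unknotted components and isomorphic link Floer complexes, such that:
\begin{itemize}
\item all Milnor invariants of $L_0$ of length at most $N$ vanish;
\item all Milnor invariants of $L_j$ of length less than $k$ vanish, and $\omu_{L_j}(I)=jc$ for some sequence $I$ of length $k$ and some integer $c\neq0$, both independent of $j$.
\end{itemize}
\end{theo}
\addtocounter{theo}{-1}
}
\noindent These invariants have repeated indices, and one might still hope to recover the link-homotopy invariants. This fails as well.
{
\renewcommand{\thetheo}{\ref{thm:B}}
\begin{theo}
For every $n\ge 9$, there are two $n$--component links with isomorphic link Floer complexes, one of which is link-homotopically trivial while the other is not. All their proper sublinks are link-homotopically trivial.
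\end{theo}
\addtocounter{theo}{-1}
}

The links of Theorem \ref{thm:A} differ by a Conway mutation, which turns a two-strand string link upside down.
That mutation can change Milnor invariants was discovered by J.~C.~Cha \cite{Cha}.
It changes link Floer homology too, in general: C.~Zibrowius proved the invariance of the $\delta$--graded group $\HFL$ \cite{Zibrowius}, but this forgets both the Alexander gradings and the differential.
Two ingredients give us control of the whole complex.
The first one, adapted from an argument of T.~Stanford \cite{Stanford}, is that being alternating puts no constraint on finitely many Milnor invariants, even if the strands must stay unknotted (Proposition \ref{prop:alt}).
The second is that, for the links so obtained, $\CFL$ is determined by the graded group $\HFL$ (Proposition \ref{prop:thin}).
The analogous statement for the filtered hat complex is \cite[Thm.~12.1]{OS}.
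Our proof uses the correspondence of Bernstein--Gelfand--Gelfand between polynomial and exterior algebras \cite{BGG}, which D.~Chen, I.~Zemke and H.~Zhou have applied to L--space links \cite{CZZ}.

To get Theorem \ref{thm:B}, we remove the repetitions of indices by taking parallel copies of the components.
The resulting links are no longer covered by the previous argument, and we rely instead on Zemke's bordered version \cite{Zem1,Zem2} of the link surgery formula of C.~Manolescu and Ozsv\'ath \cite{MO}.
It computes the link Floer complexes of all satellites of $L$ from a module $\X(L)$ which refines $\CFL(L)$.
We prove that, in our situation, $\CFL(L)$ leaves at most two possibilities for $\X(L)$ (Proposition \ref{prop:two}), and we conclude by comparing three mutants.

\begin{remark}
The links of Theorem \ref{thm:A} also have the same Khovanov homology with $\Z/2$ coefficients, by mutation invariance \cite{Bloom}. So this invariant does not determine Milnor invariants either, even in combination with $\CFL$.
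\end{remark}

\begin{remark}
We do not claim that $9$ is optimal. For $n\le3$, link-homotopic triviality is detected by linking and triple linking numbers, hence by $\CFL$. The cases $4\le n\le 8$ are left open.
\end{remark}

Section \ref{sec:prelim} collects what we need on Milnor invariants and on link Floer complexes.
Alternating string links are constructed in Section \ref{sec:alt}, with the help of a lemma on nilpotent groups which is proved in Appendix \ref{app}.
Theorem \ref{thm:A} is proved in Section \ref{sec:mutants}, and Theorem \ref{thm:B} in Section \ref{sec:satellites}, which is the only place where surgery formulas are used.

\section{Preliminaries}\label{sec:prelim}

Links are ordered and oriented, and lie in $S^3$. Floer complexes are taken over $\F=\Z/2$. We write $\doteq$ for equality up to multiplication by $\pm$ a monomial.

\subsection{String links and Milnor invariants}\label{sec:milnor}

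In this paper, a \emph{string link} always has two strands, oriented upwards, the $i$th one joining the $i$th bottom point to the $i$th top point.
We denote by $SS'$ the stacking product and by $\cl(S)$ the closure.
A strand is \emph{unknotted} if the corresponding component of $\cl(S)$ is; this property is stable under products.
We denote by $\overline S$ the concordance inverse of $S$, obtained by reflecting $S$ in a horizontal plane.

\begin{defi}
The \emph{reverse} $S^r$ of a string link $S$ is obtained by rotating $S$ by $\pi$ about the horizontal axis of the projection plane, and reorienting both strands upwards.
\end{defi}
\noindent Thus $\cl(S^r)$ is $\cl(S)$ with both orientations reversed, and $\cl(S^rS')$ is a Conway mutant of $\cl(SS')$.

The Milnor invariants $\mu_S(I)$ of a string link are integers, indexed by sequences $I$ of $1$'s and $2$'s.
We say that $I$ has \emph{bidegree} $(p,q)$ if it contains $p$ times the index $1$ and $q$ times the index $2$; its \emph{length} is $|I|=p+q$.
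We call $S$ \emph{$k$--trivial} if $\mu_S(I)=0$ whenever $|I|<k$.
The following facts are classical.
\begin{enumerate}[(M1)]
\item The invariants of length at most $N$ of $SS'$ depend only on those of $S$ and $S'$, and all invariants of $S\overline S$ vanish. Products of $k$--trivial string links are $k$--trivial, and invariants of length $k$ are additive on them \cite{HL,HM}.
\item If $S$ is $k$--trivial, then $\omu_{\cl(S)}(I)=\mu_S(I)$ for $|I|\le k$, with no indeterminacy. Moreover $S^r$ is $k$--trivial and $\mu_{S^r}(I)=(-1)^k\mu_S(I)$ for $|I|=k$, since reversing a component multiplies $\omu(I)$ by $-1$ once for each occurrence of its index \cite{Milnor2}.
\item $\mu_S(I)$ is a finite type invariant of order $|I|-1$ \cite{BN,Lin}.
\end{enumerate}

We also need a supply of non-zero invariants of odd length.

\begin{lemma}\label{lem:realize}
Let $k\ge9$ be odd. There is a $k$--trivial string link with unknotted strands whose invariants of length $k$ are not all zero, and vanish outside bidegree $(3,k-3)$. The same holds for the bidegree $(k-3,3)$.
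\end{lemma}
\begin{proof}
Let $\mathsf L=\bigoplus\mathsf L_j$ be the free Lie algebra over $\Q$ on $X_1,X_2$.
The invariants of length $k$ of a $k$--trivial string link are the coefficients of an element in the kernel $\mathsf D_k$ of the bracket $\mathsf L_1\otimes\mathsf L_{k-1}\to\mathsf L_k$.
Recall that a unitrivalent tree $t$, with $k$ leaves labelled by $1$ or $2$, defines an element $\eta(t)\in\mathsf D_k$ whose bidegree counts the labels. These elements span $\mathsf D_k$. Surgery on the trivial string link along a simple tree clasper modelled on $t$ gives a $k$--trivial string link with invariant $\pm\eta(t)$; see \cite{HM,Habiro,CST}.
If both labels occur, the strands of this string link are unknotted. Indeed, once a strand is deleted, some leaf bounds a disk which misses everything else, and the surgery has no effect.

So it suffices to check that $\mathsf D_k$ is non-zero in bidegree $(3,q)$, where $q=k-3$ is even and at least $6$.
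Let $\ell(p,q)$ be the dimension of $\mathsf L$ in bidegree $(p,q)$. Witt's formula gives
\[
\ell(2,q)=\frac q2,\qquad \ell(3,q-1)\ge\frac{q(q+1)}6-\frac13,\qquad \ell(3,q)\le\frac{(q+1)(q+2)}6 .
\]
The dimension in question is $\ell(2,q)+\ell(3,q-1)-\ell(3,q)\ge (q-4)/6>0$.
The other bidegree is symmetric.
\end{proof}

\subsection{Link Floer complexes}\label{sec:CFL}

For an $n$--component link $L$, the complex $\CFL(L)$ is finitely generated and free over $\F[W_1,Z_1,\dots,W_n,Z_n]$.
It has a Maslov grading $\gr$ and an Alexander grading $A=(A_1,\dots,A_n)$, with
\[
\gr(W_i)=-2,\quad \gr(Z_i)=0,\quad A_i(W_i)=-1,\quad A_i(Z_i)=1,
\]
and $A_j(W_i)=A_j(Z_i)=0$ for $j\neq i$.
The differential preserves $A$ and lowers $\gr$ by one.
The graded homotopy type of $\CFL(L)$ is equivalent data to the multifiltered homotopy type of the minus complex of \cite{OS}.
It has a \emph{reduced} representative, unique up to isomorphism, whose differential vanishes modulo the variables. This representative is freely generated by $\HFL(L)$, and we always use it. So isomorphic means graded homotopy equivalent.

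Set $\delta=\gr-\sum A_i$, so that each variable has $\delta=-1$. The link $L$ is \emph{thin} if $\HFL(L)$ is supported in a single $\delta$--grading.

\begin{theo}[{\cite[Thm.~1.3]{OS}}]\label{thm:OS}
A link with a connected alternating diagram is thin, and the multigraded group $\HFL$ is determined by its multivariable Alexander polynomial and its signature.
\end{theo}

\begin{defi}
A link is \emph{special} if it has two components, both unknotted, with linking number zero.
\end{defi}

From now on, $R=\F[W_1,Z_1,W_2,Z_2]$ and $U_i=W_iZ_i$.
The complex $K$ of the two-component unlink has generators $e_0$ and $e_1$, of Alexander grading $0$ and Maslov gradings $0$ and $-1$, with
\[
\p e_1=(U_1+U_2)e_0 .
\]
For a set $\mathsf s$ of variables of $R$, a subscript $\mathsf s$ indicates that these variables have been inverted.

\begin{lemma}\label{lem:local}
Let $C$ and $C'$ be the complexes of two special links, and let $\mathsf s$ be non-empty.
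\begin{enumerate}
\item There is a grading-preserving homotopy equivalence $C_{\mathsf s}\simeq K_{\mathsf s}$.
\item Let $H_j(\mathsf s)$ be the homology of $\Hom_R(C,C')_{\mathsf s}$ in Alexander grading $0$ and Maslov grading $j$. Then $H_0(\mathsf s)=\F$ is generated by a homotopy equivalence, and $H_1(\mathsf s)=\F$. If $\mathsf s$ has at least three elements, then $H_2(\mathsf s)=\F$. The maps $H_j(\mathsf s)\to H_j(\mathsf s')$, for $\mathsf s\subset\mathsf s'$, are injective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to invert one variable.
Inverting $Z_1$ amounts to erasing the basepoint $z_1$ from a Heegaard diagram.
What remains is a diagram for the second component with one free basepoint, weighted by $U_1$, and $A_2$ is shifted by half the linking number, that is, not at all.
Its complex is the cone of $U_1+U_2$ on the knot Floer complex of the second component, with $U_1$ adjoined \cite[\S\S6--7]{OS}. As this component is unknotted, we get $K$.
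For $W_1$, use the same argument with the roles of the $w$'s and $z$'s exchanged. This replaces $\gr$ by $\gr-2A_1-2A_2$, which agrees with $\gr$ on $e_0$ and $e_1$.
The variables $Z_2$ and $W_2$ are treated likewise.

For (2), we may thus assume that $C=C'=K$.
The homology of $\Hom_R(K,K)$ is free over $Q=R/(U_1+U_2)$, on the identity and on the map $\theta$ of degree $1$ sending $e_1$ to $e_0$ and $e_0$ to $0$.
In Alexander grading $0$, the ring $Q_{\mathsf s}$ is $\F[U^{\pm1}]$ if $\mathsf s$ contains $\{W_1,Z_1\}$ or $\{W_2,Z_2\}$, and it is $\F[U]$ otherwise. Here $U$ is the class of $U_1$, of degree $-2$.
So the three groups are generated by $\id$, $\theta$ and $U^{-1}\id$, and inverting more variables is injective.
\end{proof}

\section{Alternating string links realize Milnor invariants}\label{sec:alt}

Shade the regions of a string link diagram in checkerboard fashion, leaving the leftmost one white.
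Each crossing then has a \emph{Tait sign}, which compares its over/under information with the shading and does not depend on orientations.

\begin{defi}
A string link diagram is \emph{uniform} if its two strands cross each other and all its Tait signs are positive. A string link is uniform if it has such a diagram.
\end{defi}

Uniform diagrams are stable under products.
They are also stable under $S\mapsto S^r$: this reflects the diagram and switches all crossings, and each of these two operations changes all Tait signs.
The closure of a uniform diagram is connected and alternating.

Let $B_3$ be the braid group on three strands, $P_3$ the pure braid group, and $\gamma_NP_3$ its lower central series.

\begin{lemma}\label{lem:braid}
Let $N\ge2$. Every element of $B_3/\gamma_NP_3$ is represented by a word in the two letters $\sigma_1$ and $\sigma_2^{-1}$, in which both letters occur. The same holds for the letters $\sigma_1^{-1}$ and $\sigma_2$.
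\end{lemma}
\begin{proof}
Let $M$ be the submonoid of $B_3/\gamma_NP_3$ generated by $\sigma_1$ and $\sigma_2^{-1}$.
The braid $(\sigma_1\sigma_2^{-1})^3$ is pure with zero linking numbers, so it lies in $\gamma_2P_3$.
Hence both generators are invertible in the image of $M$ in $B_3/\gamma_2P_3$, and this image is the whole group.
In particular $M\cap(P_3/\gamma_NP_3)$ surjects onto the abelianization of $P_3$.
By Lemma \ref{lem:nilp}, $M$ contains $P_3/\gamma_NP_3$. Since $M$ also surjects onto the symmetric group, it is everything.
To have both letters occur, write $\beta=\sigma_1\sigma_2^{-1}\cdot(\sigma_2\sigma_1^{-1}\beta)$ and represent the second factor by a word.
The last assertion follows by taking mirror images.
\end{proof}

Inserting deep commutators to make a diagram alternating is Stanford's idea \cite{Stanford}. We need to do it without knotting the strands.

\begin{prop}\label{prop:alt}
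Let $S$ be a string link with unknotted strands, and let $N\ge2$. There is a uniform string link with unknotted strands which has the same Milnor invariants of length at most $N$ as $S$.
\end{prop}
\begin{proof}
Take a diagram of $S$ with at least one crossing.
We first arrange that the crossings lie in pairwise disjoint \emph{boxes}, such that each box meets both strands and, forgetting orientations, contains the diagram of the $3$--braid $\sigma_1^{\pm1}$.

Given a self-crossing of one strand, choose a path from it to the other strand which avoids the other crossings and the boxes already chosen, and stop the path the first time it meets the other strand.
Push a finger of the other strand back along this path, until it runs alongside the crossing. This provides a box, and only creates crossings between different strands.
When all self-crossings have been treated, we provide each remaining crossing with a third arc by bending one of its own four arcs into a zigzag.

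In a $3$--braid diagram, the letters $\sigma_1$ and $\sigma_2^{-1}$ have one Tait sign, and the letters $\sigma_1^{-1}$ and $\sigma_2$ have the other.
By Lemma \ref{lem:braid}, we can therefore replace the content of each box by a braid diagram which is congruent to it modulo $\gamma_NP_3$, involves both generators, and has only positive Tait signs.
The shading outside the boxes is unaffected, so the new diagram is uniform.

Each replacement inserts a braid $\beta\in\gamma_NP_3$.
Since $P_2$ is abelian, $\beta$ becomes trivial when any one of its strands is deleted. As the box meets both strands of the string link, the knot type of each of them is unchanged.
Finally, $\beta-1$ lies in the $N$th power of the augmentation ideal of $\Z P_3$, so it is a linear combination of resolutions of singular braids with $N$ double points.
Finite type invariants of order less than $N$ are thus unchanged, and we conclude by (M3).
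\end{proof}

\section{Mutants with the same link Floer complex}\label{sec:mutants}

\subsection{Thin special links}

\begin{prop}\label{prop:thin}
Let $L$ and $L'$ be thin special links. If $\HFL(L)\cong\HFL(L')$ as multigraded vector spaces, then $\CFL(L)\cong\CFL(L')$.
\end{prop}
\begin{proof}
Write $C=M\otimes R$ and $C'=M'\otimes R$ for the two reduced complexes. The spaces $M$ and $M'$ are concentrated in the same $\delta$--grading.
\smallskip

\emph{Step 1. There is a grading-preserving chain map $f\colon C\to C'$ which becomes a homotopy equivalence when any one variable is inverted.}

Let $Y=\Hom_R(C,C')$. It is a free $R$--module on generators with $\delta=0$.
Consider the \v Cech complex $Y^p=\bigoplus_{|\mathsf s|=p+1}Y_{\mathsf s}$, whose differential $d$ commutes with $\p$.
There is an exact sequence
\begin{equation}\label{eq:cech}
0\to Y\to Y^0\xrightarrow{d}Y^1\xrightarrow{d}Y^2\xrightarrow{d}Y^3\to Y\otimes_R\mathcal H\to0,
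\end{equation}
where the local cohomology module $\mathcal H$ is spanned by the monomials in which all four variables have negative exponents.
In particular, $Y\otimes_R\mathcal H$ vanishes in $\delta$--gradings less than $4$.
All elements below have Alexander grading $0$, so that $\delta=\gr$; we call this the degree.

We use Lemma \ref{lem:local}(2) repeatedly.
Choose a $\p$--cycle $c^0\in Y^0$ of degree $0$ whose four components are homotopy equivalences.
Since $H_0(\mathsf s)=\F$, they agree in homology after further localization, so $dc^0=\p c^1$ for some $c^1\in Y^1$ of degree $1$.
Then $dc^1$ is a $\p$--cycle, and its homology class is a \v Cech $2$--cocycle with coefficients in the groups $H_1(\mathsf s)$.
These form the constant system $\F$ on a $3$--simplex, so this cocycle is a coboundary.
After adding a $\p$--cycle to $c^1$, we get $dc^1=\p c^2$ with $c^2\in Y^2$ of degree $2$.
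Next, $dc^2$ is a $\p$--cycle of degree $2$ in $Y^3$, and $H_2(\mathsf s)\to H_2(\mathsf s')$ is onto when $|\mathsf s|=3$ and $|\mathsf s'|=4$.
After adding a $\p$--cycle to $c^2$, we get $dc^2=\p c^3$ with $c^3\in Y^3$ of degree $3$.

For degree reasons, $c^3$ maps to zero in $Y\otimes_R\mathcal H$.
The exactness of \eqref{eq:cech} now gives, in succession, elements $b^p\in Y^p$ of degree $p+1$ and $f\in Y$ such that
\[
c^3=db^2,\qquad c^2+\p b^2=db^1,\qquad c^1+\p b^1=db^0,\qquad c^0+\p b^0=f .
\]
This $f$ is a cycle of degree $0$, and its localizations are homotopic to the components of $c^0$.
\smallskip

\emph{Step 2. Splitting off isomorphic summands.}

By symmetry, there is a similar map $g\colon C'\to C$.
Since $f$ and $g$ preserve $\delta$, they are induced by linear maps between $M$ and $M'$.
Let $M=M_0\oplus M_1$ be the Fitting decomposition of $gf$, which is nilpotent on $M_0$ and invertible on $M_1$, and let $M'=M'_0\oplus M'_1$ be that of $fg$.
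They induce decompositions of graded complexes $C=C_0\oplus C_1$ and $C'=C_0'\oplus C_1'$, and $f$ restricts to an isomorphism $C_1\cong C_1'$.
Hence $M_0$ and $M_0'$ have the same graded dimension.

When a variable is inverted, $gf$ acts on the homology of $C_0$ both nilpotently and bijectively, so this homology vanishes.
Thus the finitely generated $R$--module $H_*(C_0)$ is killed by a power of each variable, and is finite-dimensional. The same goes for $C_0'$.
\smallskip

\emph{Step 3. The remaining summands are isomorphic.}

By thinness, the differential of $C_0$ is linear: $\p=\sum_x a_x\otimes x$, where $x$ runs over the four variables and the $a_x$ are endomorphisms of $M_0$.
The relation $\p^2=0$ says that $M_0$ is a module over the algebra $E=\F[a_x]/(a_x^2)$. This module is graded by $A$, and it determines $C_0$.
Applying $\Hom_E(-,M_0)$ to the minimal resolution of $\F$, which is a tensor product of four periodic resolutions, gives precisely $C_0$. So the part of $H_*(C_0)$ of polynomial degree $i$ is $\mathrm{Ext}^i_E(\F,M_0)$.
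By Step 2, these groups vanish for large $i$.
Since $E$ is local, finite-dimensional and self-injective, $M_0$ is a free $E$--module, and so is $M_0'$.
A finitely generated graded free $E$--module is determined by its graded dimension, because the graded dimension of $E$ is not a zero divisor in $\Z[t_1^{\pm1},t_2^{\pm1}]$.
Therefore $C_0\cong C_0'$.
\end{proof}

\subsection{Reversing a string link}

\begin{lemma}\label{lem:alex}
For any string links $S$ and $S'$, we have $\Delta_{\cl(SS')}(t_1,t_2)\doteq\Delta_{\cl(S^rS')}(t_1,t_2)$.
\end{lemma}
\begin{proof}
We use the factorization of Kirk, Livingston and Wang \cite{KLW}, which for two strands reads
\[
(1-t_1t_2)\,\Delta_{\cl(S)}\doteq\rho(S)\big(1-g(S)\big).
\]
Here $g(S)\in\Q(t_1,t_2)^\times$ is the reduced Gassner matrix, of size one, and $\rho(S)\in\Q(t_1,t_2)^\times$ is the Reidemeister torsion of the exterior of $S$ relative to its bottom face.
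Both are multiplicative, $\rho$ being defined up to $\doteq$.
The full twist $\Theta$ has $\rho(\Theta)\doteq1$, and $g(\Theta)=u$ is the monomial $t_1t_2$ or its inverse, depending on conventions.
It suffices to prove that $g(S^r)=g(S)$ and $\rho(S^r)\doteq\rho(S)$.

Since $\Theta^r=\Theta$, the links $\cl(S\Theta^j)$ and $\cl(S^r\Theta^j)$ differ by reversing both orientations, so they have the same Alexander polynomial.
Let $F$, $G$, $F'$, $G'$ be the non-zero Laurent polynomials obtained from $\rho(S)$, $\rho(S)g(S)$, $\rho(S^r)$, $\rho(S^r)g(S^r)$ by clearing a common denominator. For every $j$ we have
\[
F-u^jG=v_j\,(F'-u^jG'),
\]
where $v_j$ is $\pm$ a monomial.
For large $j$, the terms on each side form two clusters, separated by a gap in total degree which exceeds the widths of all four clusters.
So $F=v_jF'$ and $G=v_jG'$, as required.
\end{proof}

\begin{cor}\label{cor:mutation}
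Let $S$ and $S'$ be uniform string links with unknotted strands, such that $\cl(SS')$ has linking number zero. Then $\CFL(\cl(SS'))\cong\CFL(\cl(S^rS'))$.
\end{cor}
\begin{proof}
Both links are special, and are closures of uniform diagrams.
These two diagrams have the same number of white regions, and the same numbers of positive and of negative crossings in the usual oriented sense.
When all Tait signs are positive, these numbers determine the signature, by the Gordon--Litherland formula \cite{GL}. Indeed, the Goeritz form is then definite, of a fixed sign and of rank one less than the number of white regions, and the correction term counts the crossings of a fixed oriented sign.
By Lemma \ref{lem:alex} and Theorem \ref{thm:OS}, the two links are thin and have the same multigraded group $\HFL$.
Proposition \ref{prop:thin} applies.
\end{proof}

\subsection{The examples}

\begin{theo}\label{thm:A}
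Let $k\ge 9$ be odd, and let $N\ge k$ and $m\ge1$. There are two-component alternating links $L_0,\dots,L_m$, with unknotted components and isomorphic link Floer complexes, such that:
\begin{itemize}
\item all Milnor invariants of $L_0$ of length at most $N$ vanish;
\item all Milnor invariants of $L_j$ of length less than $k$ vanish, and $\omu_{L_j}(I)=jc$ for some sequence $I$ of length $k$ and some integer $c\neq0$, both independent of $j$.
\end{itemize}
\end{theo}
\begin{proof}
By Lemma \ref{lem:realize} and Proposition \ref{prop:alt}, there is a uniform $k$--trivial string link $S$ with unknotted strands, such that $\mu_S(I)\ne0$ for some $I$ of length $k$.
By Proposition \ref{prop:alt} again, there is a uniform string link $V$ with unknotted strands which has the same invariants of length at most $N$ as the concordance inverse of $(S^r)^m$. Set
\[
L_j=\cl\big(S^j\,(S^r)^{m-j}\,V\big),\qquad 0\le j\le m .
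\]
By (M1) and (M2), the invariants of $L_0$ vanish up to length $N$.
All the factors are $k$--trivial. Since $k$ is odd, $\mu_{S^r}(I)=-\mu_S(I)$, and hence $\mu_V(I)=m\,\mu_S(I)$. Therefore
\[
\omu_{L_j}(I)=\big(j-(m-j)+m\big)\mu_S(I)=2j\,\mu_S(I).
\]
Finally, for $j\ge1$, the link $L_0$ is obtained from $L_j$ by reversing the factor $S^j$. So their link Floer complexes are isomorphic, by Corollary \ref{cor:mutation}.
\end{proof}

\section{The link Floer complex does not detect link-homotopic triviality}\label{sec:satellites}

A \emph{pattern} is a link in $S^1\times D^2$. Given a two-component link $L$ and a pair of patterns $P=(P_1,P_2)$, the \emph{satellite} $P(L)$ is obtained by inserting $P_i$ in a zero-framed tubular neighborhood of the $i$th component.

\subsection{Surgery modules}

Let $L$ be a two-component link with linking number zero, endowed with the zero framing.
We recall the structure of Zemke's type-$D$ module $\X(L)$, which encodes the link surgery complex of \cite{MO}. We use the version of \cite{Zem2}, which corresponds to alpha-parallel arcs in \cite{Zem1}.

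Let $R_0=\F[W,Z]$, graded as in Section \ref{sec:CFL}, and let $R_1=\F[U,T^{\pm1}]$, where $(\gr,A)$ is $(-2,0)$ on $U$ and $(0,1)$ on $T$.
There are two ring maps $\phi^\sigma,\phi^\tau\colon R_0\to R_1$, given by
\[
\phi^\sigma(W)=UT^{-1},\quad\phi^\sigma(Z)=T,\qquad\phi^\tau(W)=T^{-1},\quad\phi^\tau(Z)=UT .
\]
They identify $R_1$ with $R_0[Z^{-1}]$ and $R_0[W^{-1}]$ respectively.
For $\varepsilon\in\{0,1\}^2$, set $R_\varepsilon=R_{\varepsilon_1}\otimes R_{\varepsilon_2}$, so that $R_{00}=R$.
The module $\X(L)$ consists of the following data, where $s$ and $t$ range over $\{\sigma,\tau\}$.
\begin{itemize}
\item \emph{Vertices}: finitely generated free complexes $X_\varepsilon$ over $R_\varepsilon$, graded by $\gr$ and $A=(A_1,A_2)$, with $X_{00}\simeq\CFL(L)$.
\item \emph{Edges}: chain maps $a^s\colon X_{00}\to X_{10}$ and $\bar a^s\colon X_{01}\to X_{11}$, which are semilinear over $\phi^s\otimes\id$, and chain maps $b^t\colon X_{00}\to X_{01}$ and $\bar b^t\colon X_{10}\to X_{11}$, which are semilinear over $\id\otimes\phi^t$. Each of them becomes a homotopy equivalence after extension of scalars.
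\item \emph{Diagonals}: maps $h^{st}\colon X_{00}\to X_{11}$, semilinear over $\phi^s\otimes\phi^t$, with $\p h^{st}+h^{st}\p=\bar b^ta^s+\bar a^sb^t$.
\end{itemize}
All these maps preserve $A$, because the framings and the linking number are zero.
The \emph{degree} of a semilinear map is its shift in $\gr$, after subtracting $2A_i$ from the grading of the source for each $i$ such that $\phi^\tau$ is used in the $i$th factor.
The edges have degree $0$ and the diagonals have degree $1$.
Each $R_\varepsilon$ is finite-dimensional in each multidegree, so the completions used in \cite{Zem1,Zem2} play no role for such homogeneous maps.
By an \emph{equivalence} we mean a homotopy equivalence of type-$D$ modules which respects these gradings.

We use the following consequence of Zemke's theorems.

\begin{theo}[Zemke]\label{thm:Zemke}
If $\X(L)$ and $\X(L')$ are equivalent, then $\CFL(P(L))\cong\CFL(P(L'))$ for every pair of patterns $P$.
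\end{theo}

Let us indicate how this statement is read off from the literature.
The exterior of $P(L)$ is obtained by gluing the exteriors of $P_1$ and $P_2$ to that of $L$ along tori.
By the gluing theorem \cite[\S1.3]{Zem2}, which rests on the connected sum formula of \cite{Zem1}, the surgery module of $P(L)$ is the box tensor product of $\X(L)$ with two bimodules depending only on $P_1$ and $P_2$.
The complex $\CFL(P(L))$ is the vertex of this module where all idempotents are $0$; this is the sublink surgery formula \cite[\S1.4 and Cor.~9.2]{Zem2}.
By the grading formulas of \cite{Zem2}, its gradings are obtained from those of the factors by shifts which depend only on Alexander gradings, framings and linking numbers.
So an equivalence $\X(L)\simeq\X(L')$ induces a graded homotopy equivalence between the complexes of the satellites. It is a priori defined over power series, but homogeneous maps between the reduced complexes have polynomial entries.
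The same procedure is carried out in detail for satellites of knots in \cite{CZZ}.

\subsection{Surgery modules of special links}

For two-component L--space links, surgery modules are studied in \cite{CZZ2}. Here we only need a bound on their number.

\begin{prop}\label{prop:two}
The modules $\X(L)$ of the special links $L$ with a given link Floer complex fall into at most two equivalence classes.
\end{prop}
\begin{proof}
The following standard operations do not change the equivalence class of a module.
\begin{enumerate}[(i)]
\item Replacing a vertex by a homotopy equivalent complex, the edges and diagonals being transferred by homological perturbation.
\item Adding $\p v+v\p$ to an edge, where $v$ is a semilinear map of the same type and of degree $1$, and correcting the two adjacent diagonals accordingly. For the edge $a^s$, this adds $\bar b^tv$ to $h^{st}$ for both values of $t$; the other edges are similar.
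\item Adding $\p w+w\p$ to a diagonal, where $w$ is of the same type and of degree $2$.
\end{enumerate}

Let $C$ be the given complex.
For $\varepsilon\neq00$, let $K_\varepsilon$ be the complex over $R_\varepsilon$ obtained from $K$ by extension of scalars. It does not matter whether $\phi^\sigma$ or $\phi^\tau$ is used, since both send $WZ$ to $U$ and the generators of $K$ have Alexander grading $0$.
By Lemma \ref{lem:local}(1), every extension of scalars of $C$ to $R_\varepsilon$ is homotopy equivalent to $K_\varepsilon$, and hence so is $X_\varepsilon$.
By (i), we may assume that $X_{00}=C$ and $X_\varepsilon=K_\varepsilon$ for $\varepsilon\ne00$, for all the links under consideration.

For $\varepsilon<\varepsilon'$, the complex of semilinear maps $X_\varepsilon\to X_{\varepsilon'}$ of a given type is then homotopy equivalent to the complex of endomorphisms of $K_{\varepsilon'}$.
By Lemma \ref{lem:local}(2), its homology in Alexander grading $0$ is $\F$ in degree $0$ and $\F$ in degree $1$.
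Each edge represents the non-zero class of degree $0$. So, by (ii), we may also assume that all our modules have the same eight edges.

Fix one of the modules as a reference.
The diagonals of any other one differ from the reference diagonals by cycles of degree $1$. Their homology classes form a matrix $(m_{st})$ of size $2\times2$ over $\F$, and by (iii) this matrix determines the equivalence class.
Now apply (ii) to the edge $a^s$, taking for $v$ a cycle which is not a boundary.
The edge does not change.
The cycles $\bar b^tv$ are not boundaries, since $v$ stays non-zero in homology after localization, and $\bar b^t$ then becomes a homotopy equivalence.
So the effect is to add $1$ to both entries in the row $s$ of the matrix.
In the same way, using $b^t$, we can add $1$ to both entries in the column $t$.
Two matrices with the same sum of entries are related by these operations, so there are at most two classes.
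\end{proof}

\subsection{Parallel copies}

\begin{theo}\label{thm:B}
For every $n\ge 9$, there are two $n$--component links with isomorphic link Floer complexes, one of which is link-homotopically trivial while the other is not. All their proper sublinks are link-homotopically trivial.
\end{theo}
\begin{proof}
By Lemma \ref{lem:realize} and Proposition \ref{prop:alt}, there are uniform $9$--trivial string links $S_1$ and $S_2$, with unknotted strands, whose invariants of length $9$ are not all zero and are concentrated in bidegrees $(3,6)$ and $(6,3)$ respectively. Consider the special links
\[
L_0=\cl(S_1^rS_2^r\,S_1S_2),\qquad L_1=\cl(S_1S_2^r\,S_1S_2),\qquad L_2=\cl(S_1S_2\,S_1S_2).
\]
Their Milnor invariants of length less than $9$ vanish, and those of length $9$ are respectively
\[
0,\qquad 2\mu_{S_1},\qquad 2\mu_{S_1}+2\mu_{S_2}.
\]
Consecutive links differ by reversing one factor, and cyclic permutations of the factors do not change the closure. So the three links have isomorphic link Floer complexes, by Corollary \ref{cor:mutation}.
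By Proposition \ref{prop:two}, there are indices $i<j$ such that $\X(L_i)$ and $\X(L_j)$ are equivalent.
Set $(p,q)=(3,6)$ if $i=0$, and $(p,q)=(6,3)$ if $i=1$.
Then all invariants of $L_i$ of bidegree $(p,q)$ vanish, whereas some invariant of $L_j$ of that bidegree does not.

Let $J$ and $J'$ be obtained from $L_i$ and $L_j$ by taking $p$ zero-framed parallel copies of the first component and $q$ of the second.
By \cite[Thm.~7]{Milnor2}, each Milnor invariant of such a link equals the invariant of the original link in which every index is replaced by that of the component it is parallel to.
So the invariants of $J$ and $J'$ of length less than $9$ vanish, and their non-repeated invariants of length $9$ are exactly the invariants of $L_i$ and $L_j$ of bidegree $(p,q)$.
A link is link-homotopically trivial if and only if its non-repeated invariants vanish \cite{Milnor}.
Hence $J$ is link-homotopically trivial, $J'$ is not, and all their proper sublinks are.
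By Theorem \ref{thm:Zemke}, $\CFL(J)\cong\CFL(J')$. This proves the case $n=9$.

For $n>9$, replace a component by its Bing double, $n-9$ times in succession, in the same way for $J$ and $J'$.
The resulting links are still satellites of $L_i$ and $L_j$ by a common pair of patterns, so Theorem \ref{thm:Zemke} applies to them.
It remains to recall the effect of Bing doubling on a link whose proper sublinks are link-homotopically trivial \cite{Milnor,Cochran90}.
A longitude of one new component is the commutator of a meridian of the other with a longitude of the old component. Consequently the proper sublinks of the new link are again link-homotopically trivial, and the new link is link-homotopically trivial if and only if the old one is.
\end{proof}

\appendix

\section{Submonoids of nilpotent groups}\label{app}

The following fact, used in Lemma \ref{lem:braid}, is known; we include a proof for completeness.

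\begin{lemma}\label{lem:nilp}
Let $G$ be a finitely generated nilpotent group. A submonoid $M$ of $G$ which surjects onto $G/\gamma_2G$ is equal to $G$.
\end{lemma}
\begin{proof}
We argue by induction on the nilpotency class $c$, the case $c=1$ being trivial.
Let $c\ge2$ and let $\Gamma=\gamma_cG$, which is central. By induction, $M$ surjects onto $G/\Gamma$.

Given $x\in G$ and $y\in\gamma_{c-1}G$, choose $x_\pm,y_\pm\in M$ congruent to $x^{\pm1},y^{\pm1}$ modulo $\Gamma$. There is an element $\zeta\in\Gamma$ such that, for all $j\ge1$,
\[
x_+^j\,y_+^j\,x_-^j\,y_-^j=[x,y]^{j^2}\zeta^j\ \in\ M\cap\Gamma .
\]
So a homomorphism $\Gamma\to\R$ which is non-negative on $M\cap\Gamma$ is non-negative on $[x,y]$.
Replacing $x$ by $x^{-1}$, we see that it vanishes on all these commutators, which generate $\Gamma$.
Hence the convex cone spanned by $M\cap\Gamma$ lies in no half-space, and is the whole of $\Gamma\otimes\R$.
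For $a\in M\cap\Gamma$, it follows that $a^{-e}\in M$ for some $e\ge1$, and then $a^{-1}=a^{e-1}a^{-e}\in M$.

For any $x\in M$ there is $x'\in M$ with $xx'\in M\cap\Gamma$, so $x$ is invertible in $M$.
Thus $M$ is a subgroup. A subgroup of a nilpotent group which surjects onto the abelianization is the whole group.
\end{proof}

\end{document}
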